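\documentclass[10pt]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincoro}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathsf V}
\newcommand{\tS}{\tilde\Sigma}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diam}{diam}
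\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\title{Ricci flows on twisted principal bundles and the modular geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the blowdown of an invariant type III Ricci flow on a twisted principal bundle with compact base need not converge. In dimension four, we construct flows that drift through a family of expanding Ricci solitons parametrised by a modular curve, along the geodesic ray with any prescribed irrational endpoint. Each flow has uncountably many non-isometric blowdown limits on the universal cover. Its normalised quotient diameter is bounded exactly when the endpoint is badly approximable. The same analysis gives generalised Ricci flows on a closed six-manifold with bounded normalised curvature and diameter and with uncountably many blowdown limits.
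\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A solution $\bar g(s)$ of the \emph{Ricci flow}
\begin{equation}\label{eq:RF}
\frac{\partial\bar g}{\partial s}=-2\ric_{\bar g}
\end{equation}
on a manifold $M$ is \emph{immortal} if it exists for all large $s$, and of \emph{type III} if moreover $|\Rm|\le C/s$. Its long-time geometry is read from the \emph{blowdowns} $(\tilde M,s_k^{-1}\bar g(s_k),p_k)$ on the universal cover, where $s_k\to\infty$. We call their smooth pointed Cheeger--Gromov limits \emph{blowdown limits}. There are two basic questions about them: whether they are expanding Ricci solitons, and whether the flow singles out one limit, independent of the sequence.

Both questions have positive answers in several settings. Lott proved convergence to a homogeneous expanding soliton for type III flows on closed $3$-manifolds with diameter $O(\sqrt s)$ \cite{Lot10}, and later removed the diameter assumption for the flat, Nil and Sol geometries \cite{Lot26}. Blowdown limits of immortal homogeneous flows are solitons \cite{BL18}, and the limit is known to be unique on nilpotent groups \cite{Lau11} and on solvable groups of real type \cite{BL19}. Near a closed Einstein manifold, uniqueness comes from the \L ojasiewicz--Simon inequality \cite{Sim83,Kro20}.

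Collapsing flows are modelled on invariant metrics on \emph{twisted principal bundles} with nilpotent fibres \cite{Lot10,LT25}. The transition functions of such a bundle are translations of the fibre composed with locally constant automorphisms. Flat vector bundles are the simplest examples, and for them an \emph{invariant} metric is one preserved by locally constant translations of the fibres. Over the circle, Wood \cite{Woo26} proved that every invariant flow is immortal and of type III, has quotient diameter $O(\sqrt s)$, and converges to a solvsoliton along a sequence of times. This extended results of Lott--\v{S}e\v{s}um \cite{LS14} and Gindi--Streets \cite{GS23}. Over surfaces, Lafuente--Thompson \cite{LT25} found continuous families of expanding solitons that are not locally homogeneous.

Our first theorem shows that over a surface the second question has a negative answer, even when both the curvature bound and the diameter bound hold.

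\begin{maintheorem}\label{thm:A}
There exist a twisted principal $\RR^2$-bundle $M^4\to\Sigma$ over a closed surface and an immortal Ricci flow $\bar g(s)$ of invariant metrics on $M$ such that
\[
|\Rm_{\bar g(s)}|\le\frac Cs,\qquad \diam(\Sigma,\check g(s))\le C\sqrt s,
\]
and such that $\bar g(s)$ has uncountably many pairwise non-isometric blowdown limits. Here $\check g(s)$ is the quotient metric.
\end{maintheorem}

The limits differ as unpointed Riemannian manifolds, so no choice of base points or diffeomorphisms restores convergence.

We can describe the asymptotics of these flows exactly. The following objects are constructed in Section \ref{sec:prelim}. The surface $\Sigma$ is a regular branched cover of a sphere with four marked points, and it covers the torus $\TT$ branched over the same points. A metric on $\Sigma$ preserved by the deck group is called \emph{symmetric}. It determines a point $w$ in the Teichm\"uller space $\HH$ of $\TT$, which is a hyperbolic plane. The cross-ratio of the four points is then $\lambda(w)$, where
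\[
\lambda:\HH\to Y=\mathbb{CP}^1\setminus\{0,1,\infty\}
\]
is the covering of the level two modular curve. To each $z\in Y$ we attach a four-dimensional expanding soliton $\mathcal S_z$, whose isometry class determines $z$ up to finitely many choices.

To each nonzero $\alpha\in\VV=H^1(\TT;\RR)$ we attach a flat $\RR^2$-bundle $M_\alpha\to\Sigma$. The \emph{slope} of $\alpha$ is the point $\xi=\RR\alpha$ of $\mathbb P(\VV)=\partial\HH$, regarded as an element of $\RR\cup\{\infty\}$ by means of an integral basis. Let $\Omega(\xi)\subseteq Y$ be the set of accumulation points of the projection of a geodesic ray ending at $\xi$. Recall that an irrational number is \emph{badly approximable} if the coefficients of its continued fraction are bounded.

\begin{maintheorem}\label{thm:B}
Let $\alpha\in\VV$ have irrational slope $\xi$. Then $M_\alpha$ carries a Ricci flow $\bar g(s)$, $s\in[1,\infty)$, of invariant metrics with symmetric quotient metrics and the following properties.
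\begin{enumerate}[(a)]
\item The flow is of type III, and every sequence of blowdowns subconverges to an expanding Ricci soliton.
\item The point $w\in\HH$ converges to $\xi$, and its distance from any geodesic ray ending at $\xi$ tends to zero.
\item For every $z\in\Omega(\xi)$, the soliton $\mathcal S_z$ is a blowdown limit. These limits fall into uncountably many isometry classes.
\item We have $\diam(\Sigma,\check g(s))=O(\sqrt s)$ if and only if $\xi$ is badly approximable. In that case there are no blowdown limits other than those in \textup{(c)}, and at time $s$ the point $w$ is at distance $\log\log s+O(1)$ from its initial position.
\end{enumerate}
\end{maintheorem}

The proof uses the reduction of \eqref{eq:RF} to a Ricci flow on $\Sigma$ coupled with harmonic map flow \cite{Lot07,Mul12}. The fibre metric splits into a unimodular part $\varphi$, which maps to a hyperbolic plane, and a determinant, whose logarithmic differential represents a multiple of $\alpha$. The map $\varphi$ stays almost holomorphic and supplies the geometry of the solitons. The class $\alpha$ is invisible in every limit, but it exerts a force on the conformal structure that is not integrable in time. Since $\alpha$ is irrational, its Hodge norm can tend to zero while $\lambda(w)$ returns to a compact set.

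Two difficulties arise. First, $\varphi$ lags behind the moving conformal structure, and the resulting drag is of the same order as the force. We show that the drag is given by a complex-linear self-adjoint operator, so it changes the speed of $w$ but not its direction. Second, for most $\xi$ the surface makes arbitrarily deep excursions into the cusps of $Y$. All estimates therefore have to be uniform as the surface degenerates.

The closest earlier results are the following. Guo--Wang \cite{GW26} studied Ricci flow coupled with a closed $1$-form on the $2$-torus, and found that the collapse depends on whether its class is rational. For flat initial data, they observed that the conformal class tends to the boundary point given by the periods. The limit they obtain on the universal cover is the same homogeneous expander in the rational and irrational cases. Kohout--Rupflin--Topping \cite{KRT} found winding and non-unique limits for Teichm\"uller harmonic map flow into specially constructed smooth targets. Our targets are symmetric spaces dictated by the Ricci flow. The solitons $\mathcal S_z$ themselves are not new: they solve Lott's harmonic-Einstein equations \cite{Lot07} and belong to the families of \cite{LT25}.

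The bundles $M_\alpha$ have no invariant lattice, and we do not settle whether Ricci flow on a closed manifold can behave as in Theorem \ref{thm:A} (see Remark \ref{rem:closed} for a finite-time statement). We do settle this for the \emph{generalised Ricci flow} \cite{GFS21}
\begin{equation}\label{eq:GRF}
\frac{\partial\bar g}{\partial s}=-2\ric_{\bar g}+\frac12H^2,\qquad \frac{\partial H}{\partial s}=-dd^*H,
\end{equation}
whose collapsing solutions were studied in \cite{GS21,GS23}. Here $H$ is a closed $3$-form and $H^2(U,U)=\sum_{i,j}H(U,e_i,e_j)^2$. The irrational parameter can now be carried by the class of $H$.

\begin{maintheorem}\label{thm:C}
There is an immortal generalised Ricci flow on a closed $6$-manifold $M$ with
\[
|\Rm_{\bar g(s)}|+|H(s)|^2\le\frac Cs,\qquad \diam(M,\bar g(s))\le C\sqrt s,
\]
such that $(M,s^{-1}\bar g(s))$ has uncountably many pairwise non-isometric Gromov--Hausdorff limits as $s\to\infty$. The flow also has uncountably many pairwise non-isometric blowdown limits on the universal cover.
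\end{maintheorem}

Theorem \ref{thm:B} turns facts about the modular geodesic flow into facts about Ricci flow. We record two of them.

\begin{maincoro}\label{cor:D}
Let $\bar g(s)$ be the flow of Theorem \ref{thm:B}.
\begin{enumerate}[(a)]
\item If $\xi$ is a quadratic irrational, then the blowdown limits are exactly the solitons $\mathcal S_z$ with $z$ on a certain closed geodesic of $Y$.
\item For almost every $\xi$, every soliton $\mathcal S_z$, $z\in Y$, is a blowdown limit of this one flow, and $s^{-1/2}\diam(\Sigma,\check g(s))$ is unbounded.
\end{enumerate}
\end{maincoro}

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant Ricci flows on flat bundles}
Let $\Sigma=\tS/\Pi$ be a closed oriented surface with universal cover $\tS$. Let $\Pi$ act isometrically on a simply-connected symmetric space $(X,g_X)$ of nonpositive curvature. For a metric $g$ on $\Sigma$ and an equivariant map $\Phi:\tS\to X$, the \emph{normalised harmonic Ricci flow} is
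\begin{equation}\label{eq:HRF}
\partial_tg=-(R+1)g+2\Phi^*g_X,\qquad \partial_t\Phi=\tau(\Phi).
\end{equation}
Here $R=2K$ is the scalar curvature and $\tau$ is the tension field. We identify symmetric $2$-tensors with endomorphisms and denote trace-free parts by ${}^\circ$. The first equation then reads
\begin{equation}\label{eq:gt}
\partial_tg=-\sigma g+2T,\qquad \sigma=R+1-|d\Phi|^2,\qquad T=(\Phi^*g_X)^\circ.
\end{equation}
Integrals are over $\Sigma$. We write $\|\cdot\|_p$ for the $L^p$ norm and $(\cdot,\cdot)$ for the real $L^2$ inner product.

Let $\PP_n$ be the space of inner products on $\RR^n$ with the metric $\frac14\tr(h^{-1}dh\,h^{-1}dh)$. Given $\rho:\Pi\to\mathsf{GL}_n(\RR)$, an equivariant map $h:\tS\to\PP_n$ defines an invariant metric $g+h$ on the flat bundle $\tS\times_\rho\RR^n$. The mean curvature vector of the fibres is $\mathsf N=-\nabla\log\sqrt{\det h}$, and it descends to $\Sigma$. The next statement is the reduction of \cite[\S4]{Lot07}.

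\begin{prop}\label{prop:reduction}
If $(g,h)$ solves \eqref{eq:HRF} for $t\ge0$, then $s\,g(\log s)+h(\log s)$, $s\ge1$, becomes an invariant Ricci flow $\bar g(s)$ after pullback by the flow of $-\mathsf N$. On the universal cover, $s^{-1}\bar g(s)$ is isometric to $(g+h)(\log s)$, and
\[
|\Rm_{g+h}|\le C\big(|K|+|dh|^2+|\nabla dh|\big).
\]
If $(g,h)$ is stationary and $\det h$ is constant, then $g+h$ is an expanding Ricci soliton. Its Ricci endomorphism equals $-\frac12$ on horizontal vectors and $0$ on vertical vectors.
\end{prop}

\begin{proof}
The horizontal distribution is integrable, and the shape operator of the fibres is $\frac12h^{-1}dh$. O'Neill's formulas (see \cite[\S2.2]{Woo26}) give the curvature bound. They also show that for $\bar g=\check g+h$, the tensor $-2\ric_{\bar g}+\mathcal L_{\mathsf N}\bar g$ has horizontal part $-2\ric_{\check g}+2h^*g_{\PP_n}$, vertical part $\tau_{\check g}(h)$, and no mixed part. Substituting $\check g=s\,g(\log s)$ gives \eqref{eq:HRF}. The remaining claims follow because a dilation of the fibres identifies $g+s^{-1}h$ with $g+h$.
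\end{proof}

\subsection{Evolution equations}
We use the following results of M\"uller \cite[\S\S4, 6]{Mul12}. The flow \eqref{eq:HRF} has a unique short-time solution. If $K$ and $|d\Phi|$ are bounded on $[0,t_1)$, then so are $\nabla^kK$ and $\nabla^kd\Phi$ for every $k$, and the solution extends past $t_1$ when $t_1<\infty$. The derivative bounds depend only on $k$, $X$, the bounds for $K$ and $|d\Phi|$, and derivative bounds at $t=0$. M\"uller takes a closed target. His proofs use DeTurck's trick and the maximum principle on the domain, together with bounds for the curvature of the target and its derivatives, so they apply to equivariant maps into $X$.

\begin{lemma}\label{lem:evolution}
Let $(g,\Phi)$ solve \eqref{eq:HRF}. Let $F$ be the component of $\Phi$ in a factor $X'$ of $X$ that is a line or a plane of constant curvature $K'\le0$, and let $\tau=\tau(F)$. Then
\begin{align}
(\partial_t-\Delta)\sigma&=-\sigma+\sigma^2+2|T|^2+2|\tau(\Phi)|^2,\label{eq:sigma}\\
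\tfrac12\Delta|dF|^2&=|\nabla dF|^2+\langle\nabla\tau,dF\rangle+K|dF|^2-2K'(\operatorname{Jac}F)^2,\label{eq:bochner}\\
\nabla_t\tau&=\Delta\tau+\textstyle\sum_iR^{X'}(\tau,dFe_i)dFe_i+\sigma\tau-2\dv(dF\circ T).\label{eq:tau}
\end{align}
If $X'$ is a plane with $K'\le-1$, then
\begin{equation}\label{eq:energydensity}
(\partial_t-\Delta)|dF|^2\le|dF|^2-2|dF|^4.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=R-|d\Phi|^2$. In our normalisation, the evolution equation of \cite[\S4]{Mul12} is
\[
(\partial_t-\Delta)S=S+2|\ric_g-\Phi^*g_X|^2+2|\tau(\Phi)|^2.
\]
Since $\ric_g-\Phi^*g_X=\frac12Sg-T$, this gives \eqref{eq:sigma}. Equation \eqref{eq:bochner} is the Bochner formula.

The first two terms of \eqref{eq:tau} are the variation of $\tau$ with respect to $F$. Its variation with respect to the metric is $-\langle\dot g,\nabla dF\rangle-dF(\dv\dot g-\frac12\nabla\tr\dot g)$, and \eqref{eq:gt} turns this into the last two terms.

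Finally, \eqref{eq:HRF} and \eqref{eq:bochner} give
\[
(\partial_t-\Delta)|dF|^2\le|dF|^2-2|F^*g_{X'}|^2+4K'(\operatorname{Jac}F)^2,
\]
and $|F^*g_{X'}|^2=|dF|^4-2(\operatorname{Jac}F)^2$.
\end{proof}

\subsection{Solitons over the modular curve}
Let $\OO=\tS/\Gamma$ be the orbifold sphere with cone points of orders $6,6,6,2$, so that
\[
\Gamma=\langle c_1,c_2,c_3,c_4\mid c_1^6,\ c_2^6,\ c_3^6,\ c_4^2,\ c_1c_2c_3c_4\rangle.
\]
Let $\chi:\Gamma\to\{\pm1\}$ send each $c_i$ to $-1$. The underlying surface of $\tS/\ker\chi$ is the torus $\TT$. A function or form on $\tS$ is \emph{odd} if it transforms by $\chi$.

Let $X_1$ be a plane of constant curvature $-1$ or $-2$, and let $\Lambda\subset\mathsf{PSL}_2(\RR)$ be the $(6,6,3)$ triangle group acting on it. Identify the underlying oriented spheres of $\OO$ and $X_1/\Lambda$ so that the first three cone points correspond. This induces a surjection $\rho_1:\Gamma\to\Lambda$. It kills $c_4$ and sends $c_1,c_2,c_3$ to rotations of orders $6,6,3$.

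By \cite{Tak77}, $\Lambda$ is commensurable with the image of the group of norm one units of an order $\mathfrak o$ in the rational quaternion algebra of discriminant $6$. We regard $\mathfrak o$ as a lattice in the space $\mathrm M_2(\RR)$ of real $2\times2$ matrices. We can therefore fix a torsion-free characteristic subgroup $\Pi\subset\Gamma$ of finite index, contained in $\ker\chi$, on which $\rho_1$ lifts to a homomorphism $\tilde\rho_1:\Pi\to\mathsf{SL}_2(\RR)$ preserving $\mathfrak o$ under left multiplication. Put $\Sigma=\tS/\Pi$.

Symmetric metrics on $\Sigma$ are those that lift to $\Gamma$-invariant metrics. Such a metric makes $\TT$ a Riemann surface $w\in\HH$. It also identifies the underlying sphere of $\OO$ with $\mathbb{CP}^1$, with cone points $0,1,\infty$ and $z=\lambda(w)$.

\begin{lemma}\label{lem:solitons}
Each symmetric conformal class admits a $\rho_1$-equivariant holomorphic map $\varphi_z:\tS\to X_1$ and contains a unique metric $g_z$ with $R+1=|d\varphi_z|^2$. The pair $(g_z,\varphi_z)$ is a stationary solution of \eqref{eq:HRF}, and $|d\varphi_z|^2\le\frac12$. Up to isometry the pair depends only on $z$. The isometry class of $(\tS,g_z)$ determines $z$ up to finitely many choices.
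\end{lemma}

\begin{proof}
The biholomorphism of underlying spheres $\OO\to X_1/\Lambda$ matching the first three cone points lifts to a holomorphic map $\varphi_z$. Its critical points are the points over $\infty$ and $z$. An orientation-preserving homeomorphism of the sphere fixing three points is isotopic to the identity relative to them, so the lift can be chosen $\rho_1$-equivariant.

Let $g_0$ be the conformal metric of curvature $-1$. The equation for $g_z=e^{2v}g_0$ is
\[
2\Delta_0v=e^{2v}-2-|d\varphi_z|_0^2.
\]
It has constant sub- and supersolutions. Its solution is unique by the maximum principle, and depends smoothly on the conformal class by the implicit function theorem. A holomorphic map is harmonic and conformal, so the pair is stationary. The bound on $|d\varphi_z|^2$ follows from \eqref{eq:energydensity} at a maximum point.

We have $\varphi_z^*g_{X_1}=\frac12(R+1)g_z$. Hence an isometry $f:(\tS,g_z)\to(\tS,g_{z'})$ satisfies $\varphi_{z'}\circ f=A\circ\varphi_z$ for some isometry $A$ of $X_1$, first near a regular point and then everywhere by analytic continuation. So $A$ maps the set $D_z$ of critical values of $\varphi_z$ onto $D_{z'}$.

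The set $D_z$ is the preimage of $\{\infty,z\}$ in $X_1$. Its symmetry group is discrete and cocompact, and contains $A^{-1}\Lambda A$ with index determined by the covolumes. There are finitely many subgroups of this index. Each determines $A$ up to the normaliser of $\Lambda$, in which $\Lambda$ has finite index. Thus there are finitely many possibilities for $D_{z'}$, and hence for $z'$.
\end{proof}

The unimodular inner products in $\PP_2$ form a plane of curvature $-2$. Taking this plane as $X_1$, we define
\[
\mathcal S_z=(\tS\times\RR^2,\ g_z+\varphi_z).
\]
By Proposition \ref{prop:reduction}, $\mathcal S_z$ is an expanding soliton, and its fibres are the leaves of the kernel of its Ricci tensor. Isometries between these solitons therefore descend to the bases. So the isometry class of $\mathcal S_z$ determines $z$ up to finitely many choices.

\subsection{Hodge norms and heights}
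Pullback identifies $\VV=H^1(\TT;\RR)$ with the odd classes in $H^1(\Sigma;\RR)$. Fix $\alpha\in\VV$ of irrational slope $\xi$, and choose $\alpha'\in\VV$ with $\int\alpha\wedge\alpha'=1$. For a symmetric metric, let $\beta$ be the harmonic representative of $\alpha$. The harmonic representative of $\alpha'$ has the form
\begin{equation}\label{eq:xy}
x\beta+y*\beta,\qquad\text{with}\quad y=\|\beta\|_2^{-2}.
\end{equation}
Then $w=x+iy$ is an upper half-plane coordinate on $\HH$ in which $\xi=\infty$. The geodesics ending at $\xi$ are the vertical lines.

The \emph{height} $\hgt(w)$ is the largest modulus of an essential annulus in $\TT$. Equivalently, for a constant $c_\Sigma>0$,
\begin{equation}\label{eq:height}
\frac{\hgt(x+iy)}{y}=\frac{c_\Sigma}{\min\big((m+nx)^2+n^2y^2\big)},
\end{equation}
where $m\alpha+n\alpha'$ ranges over the nonzero elements of $H^1(\TT;\ZZ)$. Since $\xi$ is irrational, none of these has $n=0$. Only finitely many of them lie in a bounded set, so for fixed $x$,
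\begin{equation}\label{eq:irrational}
\hgt(x+iy)/y\to0\qquad\text{as }y\to\infty.
\end{equation}

We use some classical facts about the modular surface (see \cite[Ch.~9]{EW11}). The function $\log\hgt$ is $1$-Lipschitz and descends to a proper function on $Y$. The set $\{\hgt>1\}$ is a disjoint union of horoballs at the rational points, so a ray ending at $\xi$ meets $\{\hgt\le1\}$ at arbitrarily large times. The height is bounded along the ray if and only if $\xi$ is badly approximable.

\subsection{The two targets}
We study \eqref{eq:HRF} for $X=X_1\times X_2$ and $\Phi=(\varphi,\Psi)$ in two cases.
\begin{itemize}
\item \emph{Case R}, for the Ricci flow: $X_1$ has curvature $-2$, and $X_2=\RR$ with coordinate $b$. We put $u=0$.
\item \emph{Case G}, for the generalised Ricci flow: $X_1$ has curvature $-1$, and $X_2$ is the hyperbolic plane with metric $du^2+e^{2u}db^2$. In this case $\xi$ is assumed badly approximable.
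\end{itemize}
A primitive $b$ of an odd closed form representing $\alpha$ satisfies $b\circ\gamma=\chi(\gamma)b+c(\gamma)$ for some constants $c(\gamma)$. We let $\Gamma$ act on $X_2$ by these transformations of $b$, fixing $u$, and on $X_1$ by $\rho_1$.

From now on, metrics are symmetric and maps are $\Gamma$-equivariant. Thus $u$ is $\Gamma$-invariant and $db$ is an odd form representing $\alpha$. By uniqueness, the flow preserves these properties.

In Case G, we use the orthonormal frame $\partial_u,e^{-u}\partial_b$. In it, $d\Psi=(du,e^udb)$ and $\tau(\Psi)=(\tau_1,\tau_2)$, where
\begin{equation}\label{eq:tauG}
\tau_1=\Delta u-e^{2u}|db|^2,\qquad \tau_2=e^u\big(\Delta b+2\langle du,db\rangle\big).
\end{equation}

\section{Uniform estimates on degenerating surfaces}\label{sec:static}

In this section, we prove estimates at a fixed time. We assume throughout that
\begin{equation}\label{eq:admissible}
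-1\le K\le-\tfrac18,\qquad |d\varphi|^2\le\tfrac12.
\end{equation}
By the Ahlfors--Schwarz lemma, the conformal hyperbolic metric $g_0$ satisfies $g_0\le g\le8g_0$. Let $\iota$ be the injectivity radius of $(\Sigma,g_0)$.

In Case R, the constants $c,C>0$ are independent of $\iota$. In Case G we assume $\iota\ge\iota_0$ for a fixed $\iota_0>0$, and the constants may depend on $\iota_0$.

\subsection{Poincar\'e inequality}
We recall the thick--thin decomposition of $(\Sigma,g_0)$ \cite[Ch.~4]{Bus92}. The primitive closed geodesics of length $\ell\le\frac1{10}$ have disjoint collars
\[
\big(\{|r|\le r_\ell\}\times\RR/\ZZ,\ dr^2+\ell^2\cosh^2r\,d\vartheta^2\big),\qquad \ell\cosh r_\ell=1.
\]
The components of the complement, called \emph{thick pieces}, have uniformly bounded geometry and diameter. Unit balls in $\Sigma$ have area at least $c\iota$, so a unit ball in $\tS$ covers its image at most $C/\iota$ times.

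\begin{lemma}\label{lem:thin}
If there are collars, then they project to a single annulus in $\OO$, with two cone points on each side. Every thick piece contains a point over a cone point of order six. Moreover $\iota\ge c/\hgt(w)$, and a lower bound for $\iota$ implies an upper bound for $\hgt(w)$.
\end{lemma}

\begin{proof}
The group $\Gamma/\Pi$ permutes the collars. A nontrivial element fixing a point of a collar would exchange its ends. The image of that collar in $\OO$ would then contain two cone points of order two, but $\OO$ has only one. So the collars project to annuli around simple closed geodesics. Such a geodesic has two cone points on each side, and $\OO$ cannot contain two disjoint ones. This proves the first two claims.

The annulus has modulus at least $c/\ell$ and lifts to an essential annulus in $\TT$, so $\hgt(w)\ge c/\ell$. The last claim is Mumford's compactness theorem.
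\end{proof}

Let $U_\varrho\subset\Sigma$ be the union of the $g_0$-balls of small radius $\varrho$ around the points over the cone points of order six.

\begin{lemma}\label{lem:poincare}
Every Lipschitz function $f$ on $\Sigma$ satisfies
\[
\|f\|_2\le C_\varrho\big(\|df\|_2+\|f\|_{L^2(U_\varrho)}\big).
\]
If $f$ is odd, then $\|f\|_2\le C\|df\|_2$.
\end{lemma}

\begin{proof}
We may use $g_0$. Each thick piece meets $U_\varrho$ in a set of area bounded below. By the Poincar\'e and trace inequalities, the right-hand side controls the $L^2$ norm of $f$ on the thick pieces and on their boundaries.

On half of a collar, integration by parts and $\sinh r\le\cosh r$ give
\[
\int_0^{r_\ell}f^2\cosh r\,dr\le2f(r_\ell)^2\cosh r_\ell+4\int_0^{r_\ell}(\partial_rf)^2\cosh r\,dr.
\]
Multiplying by $\ell$ and integrating in $\vartheta$ proves the first inequality.

An odd function has mean zero on each ball of $U_\varrho$, since the rotation of order six changes its sign. The Poincar\'e inequality on these balls now gives the second inequality.
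\end{proof}

\subsection{The two components of the map}
Let $J$ and $I$ be the complex structures of $\Sigma$ and $X_1$. Write $d\varphi=\zeta+\eta$, where
\[
\eta=\tfrac12(d\varphi+I\,d\varphi\,J)
\]
is the antilinear part. Put $P=(\varphi^*g_{X_1})^\circ$ and $Q=(\Psi^*g_{X_2})^\circ$, so that $T=P+Q$.

The endomorphisms $\zeta^*\zeta$ and $\eta^*\eta$ are scalar, while $\zeta^*\eta$ is antilinear and hence symmetric and trace-free. Also $\dv(I\,d\varphi\,J)=0$, because $\nabla d\varphi$ is symmetric. Therefore
\begin{equation}\label{eq:P}
P=2\zeta^*\eta,\qquad \zeta P=|\zeta|^2\eta,\qquad |P|=\sqrt2\,|\zeta||\eta|\le|\eta|,\qquad \tau(\varphi)=2\dv\eta.
\end{equation}
If $\omega_1$ is the area form of $X_1$, then
\begin{equation}\label{eq:topological}
\tfrac12\|d\varphi\|_2^2=\|\eta\|_2^2+\int\varphi^*\omega_1.
\end{equation}
The last integral is a positive constant that depends only on $\rho_1$.

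The next lemma is a quantitative form of the convexity argument for uniqueness of harmonic maps \cite{Har67}.

\begin{lemma}\label{lem:gap}
Let $\varphi_z$ be the holomorphic map of the conformal class of $g$. Then
\[
\|\eta\|_2+\|\dist(\varphi,\varphi_z)\|_2\le C\|\tau(\varphi)\|_2.
\]
\end{lemma}

\begin{proof}
Let $\varphi^\nu$, $\nu\in[0,1]$, be the geodesic homotopy from $\varphi_z$ to $\varphi$, and let $V=\partial_\nu\varphi^\nu$. Then $|V|=\dist(\varphi,\varphi_z)$. The Schwarz lemma bounds $|d\varphi_z|$, so $|d\varphi^\nu|\le C$ by convexity of the distance in $X_1$.

On a ball of $U_\varrho$, trivialise $(\varphi^\nu)^*TX_1$ by radial parallel transport. The connection form is $O(\varrho)$. In this trivialisation, rotating the ball by $\pi/3$ rotates $V$ by a nontrivial angle, so $V$ has mean zero. On the ball we therefore have
\[
\|V\|_{L^2}\le C\varrho\|\nabla V\|_{L^2}+C\varrho^2\|V\|_{L^2}.
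\]
Fix $\varrho$ small enough to absorb the last term. Lemma \ref{lem:poincare}, applied to $|V|$, gives $\|\nabla V\|_2^2\ge c\|V\|_2^2$ for each $\nu$.

The energy $E(\nu)=\frac12\|d\varphi^\nu\|_2^2$ satisfies $E'(0)=0$ and $E''\ge\|\nabla V\|_2^2$. Hence
\[
c\|V\|_2^2\le E'(1)=-(\tau(\varphi),V),
\]
which gives $\|V\|_2\le C\|\tau(\varphi)\|_2$. By \eqref{eq:topological} and convexity,
\[
\|\eta\|_2^2=E(1)-E(0)\le E'(1)\le C\|\tau(\varphi)\|_2^2.\qedhere
\]
\end{proof}

We measure the distance from the solitons, the size of $\Psi$, and the failure of $\Psi$ to be harmonic by
\[
\theta=\sup_\Sigma\big(|\sigma|+|\eta|+|d\Psi|^2\big),\qquad B=\int|d\Psi|^4,\qquad a=\frac1B\int|\tau(\Psi)|^4.
\]
Note that $|T|\le\theta$, and that $B>0$ because $\alpha\ne0$. We compare $d\Psi$ with the harmonic form $\beta_0=e^{\max u}\beta$, and put
\[
Q_0=(\beta_0\otimes\beta_0)^\circ,\qquad \EE=\int|\beta_0|^2=\frac{e^{2\max u}}y,\qquad N^2=\|Q_0\|_2^2=\frac12\int|\beta_0|^4.
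\]

\begin{lemma}\label{lem:harmonic}
If $\epsilon=a^{1/4}+\theta^{1/2}$ is sufficiently small, then
\[
|B-2N^2|\le C\epsilon N^2,\qquad \|Q-Q_0\|_2\le C\epsilon N,\qquad c\,\EE^2\le N^2\le C\EE^2/\iota.
\]
In Case G we also have $\sup|d\Psi|^2\le C\EE$.
\end{lemma}

\begin{proof}
The area of $\Sigma$ is bounded, and the mean value inequality on $\tS$ gives $\sup|\beta_0|^2\le C\EE/\iota$. This proves the third estimate. The first two follow from
\begin{equation}\label{eq:close}
\|du\|_4+\|e^udb-\beta_0\|_4\le C\epsilon B^{1/4},
\end{equation}
which we now prove.

In Case R, write $db=\beta+dv$ with $v$ odd, so that $\Delta v=\tau(\Psi)$. Lemma \ref{lem:poincare}, applied to $v|v|$, gives
\[
\int v^4\le C\int v^2|dv|^2=-\frac C3\int v^3\Delta v.
\]
Hence $\|v\|_4\le C\|\Delta v\|_4$. By interior elliptic estimates, $|dv|^4$ at a point is at most $C$ times the integral of $v^4+(\Delta v)^4$ over the unit $g_0$-ball around a lift of that point. Integrating over $\Sigma$ and using Fubini's theorem, we obtain
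\[
\|dv\|_4\le C\|\Delta v\|_4=Ca^{1/4}B^{1/4}.
\]

In Case G, the quadratic terms of \eqref{eq:tauG} have $L^4$ norm at most $C\theta^{1/2}B^{1/4}$. Since $\iota\ge\iota_0$, the global $W^{2,4}$ estimate gives $\sup|du|\le C\epsilon B^{1/4}$. The same bound holds for the oscillation of $u$. The second equation of \eqref{eq:tauG} then gives $e^{\max u}\sup|db-\beta|\le C\epsilon B^{1/4}$. These bounds imply \eqref{eq:close}. Since $B\le CN^2\le C\EE^2$, they also imply the last claim.
\end{proof}

In a cusp of $Y$, the two components interact only weakly.

\begin{lemma}\label{lem:cusp}
Along a sequence with $\iota\to0$ and $|\nabla d\varphi|\le C$, we have $\big\||d\varphi|\,Q_0\big\|_2=o(N)$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$, and let $Z_\varepsilon$ be the part of the collars where $\ell\cosh r\le\varepsilon$. Take a lift of a point of $Z_\varepsilon$, and let $\gamma\in\Gamma$ be the primitive translation along the lifted core geodesic. It moves the unit ball around the lift by at most $C\varepsilon$.

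By Lemma \ref{lem:thin}, the corresponding curve in $\OO$ encloses the cone point of order two and one other cone point. So $\rho_1(\gamma)$ is a rotation of order three or six. As $\varphi$ is $1$-Lipschitz, it maps the unit ball to within $C\varepsilon$ of the fixed point of this rotation. The bound on $\nabla d\varphi$ then gives $|d\varphi|\le C\sqrt\varepsilon$ on $Z_\varepsilon$.

The tensor $Q_0/N$ is the real part of a $\Gamma$-invariant holomorphic quadratic differential, and it is bounded in $L^2$ and hence in $L^1$. Along a subsequence, the two sides of the short geodesic in $\OO$ converge to hyperbolic spheres with two cone points and one cusp. On each, the quadratic differentials subconverge locally to an integrable holomorphic quadratic differential. On the underlying sphere this has at most three poles, all simple, so it vanishes.

Thus $Q_0/N\to0$ uniformly outside $Z_\varepsilon$, and $\limsup\big\||d\varphi|\,Q_0\big\|_2/N\le C\sqrt\varepsilon$. Now let $\varepsilon\to0$.
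\end{proof}

\section{Type III estimates}\label{sec:typeIII}

In this section, we estimate the flow for as long as $\theta$ stays small. In Section \ref{sec:nonconv} we show that it stays small forever.

\subsection{Setup}\label{subsec:setup}
Fix a vertical ray $\{x=x_0,\ y\ge1\}$ in $\HH$. Choose a point $w_0=x_0+iy_0$ on it with $\hgt(w_0)\le1$ and $y_0$ large. Take a symmetric conformal class representing $w_0$, and let $(g,\varphi,\Psi)$ solve \eqref{eq:HRF} with initial data
\[
g=g_z,\qquad \varphi=\varphi_z,\qquad u=0,\qquad db=\beta,\qquad\text{where }z=\lambda(w_0).
\]
The pairs $(g_z,\varphi_z)$ of height at most one form a compact family up to diffeomorphisms. So the initial data satisfy derivative bounds independent of $y_0$, and
\[
\theta(0)\le C/y_0,\qquad \eta(0)=0,\qquad a(0)\le\theta(0)^2.
\]

Let $\theta_0\le\frac14$ be small, and take $y_0$ so large that $\theta(0)<\theta_0$. Let $[0,t_1)$ be the maximal interval on which the solution exists and $\theta<\theta_0$. In Case G we also require $\iota>\iota_0$ on this interval. The constant $\iota_0$ will be chosen in Theorem \ref{thm:geodesic} in terms of the ray alone.

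By \eqref{eq:energydensity}, the bound $|d\varphi|^2\le\frac12$ is preserved. Since
\[
2K=\sigma-1+|d\varphi|^2+|d\Psi|^2,
\]
condition \eqref{eq:admissible} holds on $[0,t_1)$. All covariant derivatives of $K$ and $d\Phi$ are therefore bounded there. By \eqref{eq:tauG} and the maximum principle, $u\le0$.

All statements below refer to $[0,t_1)$, and their constants are independent of $\theta_0$, $y_0$ and $t_1$.

\subsection{Tension field estimate}

\begin{prop}\label{prop:tension}
If $\theta_0$ is sufficiently small, then
\[
|(\log B)'|\le C(a^{1/4}+\theta),\qquad a'\le-ca+C\theta,\qquad a\le C\theta_0.
\]
\end{prop}

\begin{proof}
Write $\tau=\tau(\Psi)$ and $A=\int|\tau|^4=aB$. We first work on an initial interval where $a\le1$.

Put $D=\int|d\Psi|^2|\nabla d\Psi|^2$. Integration by parts and H\"older's inequality give
\begin{equation}\label{eq:parts}
\Big|\int|d\Psi|^2\langle\nabla\tau,d\Psi\rangle\Big|\le C\int|\tau||d\Psi|^2|\nabla d\Psi|\le Ca^{1/4}(BD)^{1/2}.
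\end{equation}
Multiply \eqref{eq:bochner} by $|d\Psi|^2$ and integrate. This yields $D\le C(BD)^{1/2}+B$, so $D\le CB$. Since
\[
B'=4\int|d\Psi|^2\langle\nabla\tau,d\Psi\rangle+O(\theta B),
\]
the first estimate follows from \eqref{eq:parts}.

Next, pair \eqref{eq:tau} with $4|\tau|^2\tau$ and integrate. The curvature term is nonpositive, and the area form has logarithmic derivative $-\sigma$. Hence
\begin{align*}
A'&\le-4\int|\tau|^2|\nabla\tau|^2+3\theta A+24\theta\int|\tau|^2|\nabla\tau||d\Psi|\\
&\le-2\int|\tau|^2|\nabla\tau|^2+C\theta B.
\end{align*}
We claim that
\begin{equation}\label{eq:Apoincare}
A\le C\int|\tau|^2|\nabla\tau|^2+C\theta B.
\end{equation}
In Case R, this is Lemma \ref{lem:poincare} for the odd function $\tau|\tau|$.

In Case G, a function $f$ with mean $\bar f$ satisfies
\[
\int f^4\le C\int f^2|df|^2+C\bar f^4.
\]
To see this, apply the Poincar\'e inequality to $f|f|$ and use $|f-k|^2\le2\big|f|f|-k|k|\big|$ for constants $k$. The function $\tau_2$ is odd, so its mean vanishes. By \eqref{eq:tauG}, $\bar\tau_1^4\le CB^2\le C\theta^2B$. Finally $|d\tau_i|\le|\nabla\tau|+|d\Psi||\tau|$. This proves \eqref{eq:Apoincare}.

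It follows that $A'\le-cA+C\theta B$, and so
\[
a'\le-ca+C\theta+C(a^{1/4}+\theta)a.
\]
As long as $a$ is below a small fixed constant, the last term can be absorbed, which gives the second estimate. Since $a(0)\le\theta_0^2$, integration gives $a\le C\theta_0$. For small $\theta_0$, this shows that $a$ never reaches the fixed constant.
\end{proof}

In particular, Lemma \ref{lem:harmonic} applies on $[0,t_1)$ when $\theta_0$ is small.

\subsection{Antiholomorphic energy estimate}

\begin{prop}\label{prop:eta}
There is $c_1>0$ such that, if $\theta_0$ is sufficiently small, then
\[
\|\eta\|_2^2\le CB,\qquad (T,Q)\ge c_1\|Q\|_2^2+\frac d{dt}\|\eta\|_2^2.
\]
\end{prop}

\begin{proof}
Differentiating \eqref{eq:topological} and using \eqref{eq:gt}, we obtain
\begin{equation}\label{eq:etaenergy}
\frac d{dt}\|\eta\|_2^2=-\|\tau(\varphi)\|_2^2-(P,T).
\end{equation}
We have $-(P,P+Q)\le\frac14\|Q\|_2^2\le B$. By Lemma \ref{lem:gap} and Proposition \ref{prop:tension}, the ratio $m=\|\eta\|_2^2/B$ satisfies
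\[
m'\le-cm+1+C\theta_0^{1/4}m,\qquad m(0)=0.
\]
So $m$ is bounded when $\theta_0$ is small.

Since $Q=T-P$, equation \eqref{eq:etaenergy} can be rewritten as
\[
(T,Q)=\|T\|_2^2+\|\tau(\varphi)\|_2^2+\frac d{dt}\|\eta\|_2^2.
\]
By \eqref{eq:P} and Lemma \ref{lem:gap}, $\|Q\|_2\le\|T\|_2+C\|\tau(\varphi)\|_2$. This proves the second estimate.
\end{proof}

\subsection{Pointwise estimate}
The quantity that controls the flow pointwise, including in the cusps, is
\[
\delta=\EE\hgt(w)\le\frac{\hgt(w)}y.
\]

\begin{prop}\label{prop:pointwise}
If $\theta_0$ is sufficiently small, then $|\eta|+|d\Psi|+|\tau(\Phi)|\le C\delta^{1/6}$, and
\[
\theta(t)\le\frac{Ce^{-t/2}}{y_0}+C\delta(t)^{1/6}+C\int_0^te^{-(t-t')/2}\,\delta(t')^{1/3}\,dt'.
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:eta} and Lemmas \ref{lem:harmonic} and \ref{lem:thin}, the integral of $|\eta|^2+|d\Psi|^4$ over any unit ball in $\tS$ is at most
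\[
CB/\iota\le C\EE^2/\iota^2\le C\delta^2.
\]
The tensors $\eta$ and $d\Psi$ are bounded together with their derivatives, so for the first claim we may assume $\delta\le1$. The bounds on first derivatives give $|\eta|+|d\Psi|\le C\delta^{1/3}$. Interpolation with the bounds on second derivatives gives $|\nabla\eta|+|\nabla d\Psi|\le C\delta^{1/6}$. As $\tau(\varphi)=2\dv\eta$, the first claim follows.

Equation \eqref{eq:sigma} now reads $(\partial_t-\Delta)\sigma=-(1-\sigma)\sigma+O(\delta^{1/3})$, with $|\sigma|\le\frac14$. The maximum principle gives the second claim.
\end{proof}

\section{Non-convergence}\label{sec:nonconv}

In this section, we determine the motion of $w$ and prove the main theorems.

\subsection{Drift of the conformal structure}
For a section $V$ of $\varphi^*TX_1$, let $\bar\partial V$ be the antilinear part of $\nabla V$. The adjoint of $\bar\partial$ is $\bar\partial^*\eta=-\dv\eta$. The first two formulas below are a real form of Rauch's variational formula.

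\begin{lemma}\label{lem:drift}
Along the flow,
\begin{equation}\label{eq:wdot}
\frac{y'}y=\frac{2(Q_0,T)}{\EE},\qquad \frac{x'}y=-\frac{2(JQ_0,T)}{\EE}.
\end{equation}
In particular, the hyperbolic speed of $w$ is at most $2\theta$. Moreover,
\begin{equation}\label{eq:etadot}
\nabla_t\eta=-2\bar\partial\bar\partial^*\eta-|\zeta|^2\eta-\zeta Q+\eta T.
\end{equation}
\end{lemma}

\begin{proof}
The harmonic representatives $\beta_1,\beta_2$ of two fixed classes change by exact forms, which are orthogonal to harmonic forms. So \eqref{eq:gt} gives
\[
\frac d{dt}(\beta_1,\beta_2)=-2\int T(\beta_1,\beta_2).
\]
By \eqref{eq:xy}, the Hodge products of $\alpha$ with $\alpha$ and with $\alpha'$ are $1/y$ and $x/y$. Differentiating them gives \eqref{eq:wdot}, because the symmetric product of $\beta$ and $*\beta$ is $J(\beta\otimes\beta)^\circ$. The bound on the speed follows from $|Q_0|=|\beta_0|^2/\sqrt2$.

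From \eqref{eq:gt} we also have $\partial_tJ=2JT$. Differentiating the definition of $\eta$, we find
\[
\nabla_t\eta=\bar\partial\tau(\varphi)+I\,d\varphi\,JT=\bar\partial\tau(\varphi)+(\eta-\zeta)T.
\]
Now substitute $T=P+Q$ and use \eqref{eq:P}.
\end{proof}

The term $P$ in \eqref{eq:wdot} is the drag exerted by $\varphi$. The next proposition shows that it neither stops $w$ nor deflects it.

\begin{prop}\label{prop:angle}
Let $c_2=\frac12\min\{c_1,1\}$. For every $\varepsilon>0$ there are $\theta_1,L>0$, independent of $y_0$ and of the small constant $\theta_0$, with the following property. If $L\le t<t_1$ and $\theta+a\le\theta_1$ on $[t-L,t]$, then at time $t$,
\[
(Q_0,T)\ge c_2N^2,\qquad |(JQ_0,T)|\le\varepsilon N^2.
\]
\end{prop}

\begin{proof}
Suppose not. After translating time, we obtain solutions on intervals $[-L_k,0]$, with $L_k\to\infty$ and $\sup(\theta+a)\to0$, for which the conclusion fails at time $0$. Let $N_k$ be the value of $N$ at time $0$. By Lemma \ref{lem:harmonic} and Propositions \ref{prop:tension} and \ref{prop:eta}, we have
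\begin{equation}\label{eq:rescaled}
\frac{N(t)}{N_k}\to1,\qquad \frac{\|Q-Q_0\|_2}{N_k}\to0,\qquad \limsup\frac{\|\eta\|_2}{N_k}\le C,
\end{equation}
locally uniformly in $t\le0$, with $C$ independent of $t$. We pass to subsequences freely.

\smallskip
\textbf{Degenerating surfaces.} Suppose that $\iota\to0$ at time $0$. By \eqref{eq:P} and Lemma \ref{lem:cusp},
\[
\int|P||Q_0|\le\sqrt2\,\|\eta\|_2\,\big\||d\varphi|\,Q_0\big\|_2=o(N_k^2).
\]
Hence $(Q_0,T)=(1+o(1))N_k^2$ and $(JQ_0,T)=o(N_k^2)$, a contradiction.

\smallskip
\textbf{Non-degenerating surfaces.} Suppose that $\iota$ is bounded below at time $0$. We have $\partial_tg\to0$ uniformly. By interpolation, $\partial_t\varphi=2\dv\eta\to0$ uniformly as well. Pull back by time-independent diffeomorphisms and compose $\varphi$ with elements of $\Lambda$. Then $(g,\varphi)$ converges smoothly on compact subsets of $\tS\times(-\infty,0]$ to a time-independent pair.

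The homomorphisms $\Pi\to\Lambda$ for which these maps are equivariant are eventually constant, since $\Lambda$ is discrete. So we may identify the bundles $\varphi^*TX_1$ over $\Sigma$ with their limit by parallel transport. The limit map is holomorphic, and it is nonconstant by \eqref{eq:topological}. We denote its differential again by $\zeta$.

For each $k$, the forms $\beta(t)$ lie in one cohomology class, and the metrics $g(t)$ all have the same limit. So $\beta(t)/\|\beta(0)\|_2$ converges smoothly to a nonzero harmonic form independent of $t$. With \eqref{eq:rescaled}, this shows that $Q_0/N_k$ and $Q/N_k$ converge in $L^2$ to a smooth time-independent tensor $q$ with $\|q\|_2=1$.

Divide \eqref{eq:etadot} by $N_k$. The last term tends to zero in $L^2$, since $|T|\le\theta$. Testing the equation against smooth sections shows that $\eta/N_k$ is weakly equicontinuous in time. It therefore converges weakly in $L^2$, for each $t\le0$, to a weak solution of
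\[
\partial_t\hat\eta=-\mathcal A\hat\eta-\zeta q,\qquad \mathcal A=2\bar\partial\bar\partial^*+|\zeta|^2.
\]
By \eqref{eq:rescaled}, $\hat\eta$ is bounded in $L^2$ on $(-\infty,0]$.

The operator $\mathcal A$ is elliptic and self-adjoint on antilinear forms, and it commutes with $I$. It is positive definite, since $\zeta$ has only isolated zeros. Expanding in its eigensections, we see that the only solution bounded for $t\le0$ is the stationary one, $\hat\eta=-\mathcal A^{-1}(\zeta q)$. Thus for every $t\le0$, the tensor $T/N_k$ converges weakly to
\[
\hat T=q-2\zeta^*\mathcal A^{-1}(\zeta q).
\]
Since $\zeta J=I\zeta$ and $I\mathcal A^{-1}$ is skew-adjoint,
\[
(\hat T,Jq)=-2\big(\mathcal A^{-1}(\zeta q),I\zeta q\big)=0.
\]

Finally, integrate the second inequality of Proposition \ref{prop:eta} over $[-l,0]$, divide by $lN_k^2$, and let $k\to\infty$. This gives $(\hat T,q)\ge c_1-C/l$ for every $l>0$, so $(\hat T,q)\ge c_1$. The conclusion therefore holds at time $0$ for large $k$, a contradiction.
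\end{proof}

\subsection{Convergence to a geodesic}

\begin{theorem}\label{thm:geodesic}
In both cases, if $y_0$ is sufficiently large, then the solution of subsection \ref{subsec:setup} exists for all $t\ge0$. It satisfies \eqref{eq:admissible}, and all covariant derivatives of $K$ and $d\Phi$ are bounded. As $t\to\infty$,
\[
\theta\to0,\qquad \sup|\tau(\Phi)|\to0,\qquad y\to\infty,\qquad \dist_\HH(w,x_0+iy)\to0.
\]
\end{theorem}

\begin{proof}
\textbf{Long-time existence.} Suppose first that on $[0,t_1)$ the path $w$ has the following property: it travels hyperbolic distance at most one up to some time, and satisfies $|x'|\le y'$ afterwards. Then $y\ge y_0/e$ and $|x-x_0|\le5y$. So there is a universal constant $D_0$ with
\begin{equation}\label{eq:cone}
\dist_\HH(w,x_0+iy)\le D_0,\qquad \dist_\HH(w,w_0)\le\log(y/y_0)+D_0+2.
\end{equation}
In Case G the height is bounded on the ray. So \eqref{eq:cone} and Lemma \ref{lem:thin} give a lower bound for $\iota$ that depends only on the ray. Define $\iota_0$ to be half of this bound.

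Now take $\theta_1,L$ from Proposition \ref{prop:angle} with $\varepsilon=c_2$. Using Proposition \ref{prop:tension}, fix $\theta_0$ so small that $\theta+a\le\theta_1$ on $[0,t_1)$ and $2\theta_0L\le1$. By Lemma \ref{lem:drift}, $w$ travels distance at most one up to time $L$. For $t\ge L$, Proposition \ref{prop:angle} and Lemma \ref{lem:harmonic} give
\begin{equation}\label{eq:speed}
|x'|\le y',\qquad \frac{y'}y\ge\frac{2c_2N^2}{\EE}\ge c\,\EE.
\end{equation}
So $w$ does have the property above, and \eqref{eq:cone} holds.

Since $\log\hgt$ is $1$-Lipschitz and $\hgt(w_0)\le1$, we obtain $\hgt(w)\le Cy/y_0$. Thus
\[
\delta\le C/y_0\qquad\text{on }[0,t_1).
\]
For large $y_0$, Proposition \ref{prop:pointwise} gives $\theta\le\theta_0/2$. In Case G we also have $\iota\ge2\iota_0$. The curvature and $|d\Phi|$ are bounded, so the maximality of $t_1$ forces $t_1=\infty$.

\smallskip
\textbf{Asymptotics.} By \eqref{eq:speed}, $y$ is eventually increasing. Suppose it is bounded. Then $\int_0^\infty\EE\,dt<\infty$. In Case G, equation \eqref{eq:tauG}, Lemma \ref{lem:harmonic} and the maximum principle give $u\ge-C\int_0^\infty\EE\,dt$. So in both cases $\EE=e^{2\max u}/y$ is bounded below, contradicting its integrability. Hence $y\to\infty$.

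By \eqref{eq:cone} and \eqref{eq:irrational},
\[
\delta\le C\,\frac{\hgt(x_0+iy)}y\to0.
\]
Proposition \ref{prop:pointwise} gives $\theta\to0$ and $\sup|\tau(\Phi)|\to0$. Proposition \ref{prop:tension} then gives $a\to0$. So Proposition \ref{prop:angle} applies at large times for every $\varepsilon>0$, and $x'=o(y')$. It follows that $(x-x_0)/y\to0$, which is the last claim.
\end{proof}

\subsection{Blowdown limits}
Since $y$ is continuous and tends to infinity, the set of accumulation points of $\lambda(w(t))$ is exactly $\Omega(\xi)$. The ray returns to a compact part of $Y$ at arbitrarily large times, so its tangent vectors have an accumulation point. Hence $\Omega(\xi)$ contains a complete geodesic and is uncountable.

\begin{lemma}\label{lem:limits}
If $t_k\to\infty$ and $\lambda(w(t_k))\to z\in Y$, then $(g,\varphi)(t_k)$ subconverges smoothly to $(g_z,\varphi_z)$, up to diffeomorphisms of $\OO$ and isometries of $X_1$.
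\end{lemma}

\begin{proof}
By Lemma \ref{lem:thin}, $\iota$ is bounded below. So the metrics subconverge smoothly to a metric on $\OO$ with cross-ratio $z$. By Lemma \ref{lem:gap} and the derivative bounds, the maps converge smoothly to $\varphi_z$. As $\sigma\to0$ and $d\Psi\to0$, the limit metric satisfies $R+1=|d\varphi_z|^2$. By Lemma \ref{lem:solitons}, it is $g_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take the solution of Theorem \ref{thm:geodesic} in Case R. Define
\[
M_\alpha=\tS\times_{\rho}\RR^2,\qquad \rho(\gamma)=e^{-\alpha(\gamma)/\sqrt2}\,\tilde\rho_1(\gamma),\quad\gamma\in\Pi.
\]
The map $(\varphi,b)\mapsto h=e^{\sqrt2\,b}\varphi$ is a $\Pi$-equivariant isometry $X_1\times\RR\to\PP_2$. By Proposition \ref{prop:reduction}, we obtain an immortal type III Ricci flow on $M_\alpha$. We identify its quotient metric with $s\,g(\log s)$ by the diffeomorphisms in that proposition; the symmetry of the quotient metrics and the point $w$ are understood through this identification.

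Given $s_k\to\infty$ and points $p_k$, put $t_k=\log s_k$. After an affine change of the fibre $\RR^2$, the point $p_k$ lies on the zero section and $h(t_k)$ is the standard inner product there. The surfaces $(\tS,g(t_k))$ are simply connected and negatively curved, and all derivatives of $K$ and $dh$ are bounded. So $(g,h)(t_k)$ subconverges smoothly around $p_k$. In the limit, $\sigma$, $T$, $\tau(\Phi)$ and $db$ vanish. By the computation in Proposition \ref{prop:reduction}, which is local on the base, the limit is an expanding soliton. This proves (a).

Part (b) is contained in Theorem \ref{thm:geodesic}, as any two vertical rays are asymptotic. Part (c) follows from Lemma \ref{lem:limits}, because $\Omega(\xi)$ is uncountable and each isometry class contains only finitely many $\mathcal S_z$.

For (d), the collar lemma shows that $\diam(\Sigma,g(t))$ is bounded exactly when $\iota$ is bounded below. By Lemma \ref{lem:thin} and (b), this holds exactly when the height is bounded on the ray, that is, when $\xi$ is badly approximable. In that case $\lambda(w(t))$ stays in a compact set, and Lemma \ref{lem:limits} identifies all blowdown limits. Moreover $\|T\|_2\le CN$ and $N^2\le C\EE^2$, with $\EE=1/y$. So \eqref{eq:wdot} and \eqref{eq:speed} give $c\le y'\le C$ for large $t$. Hence $\log y=\log t+O(1)=\log\log s+O(1)$.
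\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:D}]
A quadratic irrational is badly approximable and is an endpoint of a lift of a closed geodesic of $Y$. That closed geodesic is $\Omega(\xi)$. Theorem \ref{thm:B} now gives Corollary \ref{cor:D}(a), and hence Theorem \ref{thm:A}.

The geodesic flow of $Y$ is ergodic \cite[Ch.~9]{EW11}, so $\Omega(\xi)=Y$ for almost every $\xi$. For such $\xi$ the height is unbounded on the ray. This gives Corollary \ref{cor:D}(b).
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take the solution of Theorem \ref{thm:geodesic} in Case G. Identify $\mathrm M_2(\RR)$ with $\RR^2\oplus\RR^2$ by columns. Regard $X_1$ as the plane of unimodular inner products on $\RR^2$, with the metric of curvature $-1$ induced by $\varphi\mapsto\varphi\oplus\varphi\in\PP_4$. Let
\[
M=\tS\times_{\tilde\rho_1}\big(\mathrm M_2(\RR)/\mathfrak o\big).
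\]
This is a closed $6$-manifold, fibred in $4$-tori over $\Sigma$. The sum $\omega$ of the area forms of the two copies of $\RR^2$ descends to a closed $2$-form on $M$. With $t=\log s$, put
\[
\bar g=s\,g+h,\qquad h=e^{-u}(\varphi\oplus\varphi),\qquad H=db\wedge\omega.
\]

We compute with the quotient metric $\check g=s\,g$. The mean curvature vector is $\mathsf N=2\nabla u$, and $h^*g_{\PP_4}=\varphi^*g_{X_1}+du\otimes du$. The form $\omega$ is self-dual on each fibre, and $e^{-u}\omega$ is the standard symplectic form in an orthonormal frame. Consequently
\[
\tfrac12H^2=2e^{2u}db\otimes db+e^{2u}|db|^2h,\qquad -d^*H+i_{\mathsf N}H=\big(\Delta b+2\langle du,db\rangle\big)\omega.
\]
Add $\mathcal L_{\mathsf N}\bar g$ and $\mathcal L_{\mathsf N}H$ to the right-hand sides of \eqref{eq:GRF}. By the proof of Proposition \ref{prop:reduction}, the resulting equations are satisfied when
\begin{gather*}
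\partial_s\check g=-2\ric_{\check g}+2\big(\varphi^*g_{X_1}+du\otimes du+e^{2u}db\otimes db\big),\\
\partial_s\varphi=\tau(\varphi),\qquad \partial_su=\Delta u-e^{2u}|db|^2,\qquad \partial_sb=\Delta b+2\langle du,db\rangle.
\end{gather*}
By \eqref{eq:tauG}, this system is \eqref{eq:HRF} in the time variable $s$. So $(\bar g,H)$ is a generalised Ricci flow after pullback by the flow of $-\mathsf N$. The bounds on $\Rm$ and $H$ follow from Theorem \ref{thm:geodesic}.

The group $\tilde\rho_1(\Pi)$ preserves $\mathfrak o$ and acts cocompactly on $X_1$. So the fibres have diameter at most $Ce^{-\min u/2}$. By the maximum principle, $-\min u\le\int_0^t\theta=o(t)$. The fibres therefore have diameter $o(\sqrt s)$. As $\iota\ge\iota_0$, the diameter of $(\Sigma,g(t))$ is bounded, and the diameter bound for $M$ follows.

By Lemma \ref{lem:limits}, the Gromov--Hausdorff limits of $(M,s^{-1}\bar g(s))$ are the surfaces $(\Sigma,g_z)$ with $z\in\Omega(\xi)$. As in the proof of Theorem \ref{thm:B}, the blowdown limits are the solitons $(\tS\times\RR^4,g_z+\varphi_z\oplus\varphi_z)$ for the same $z$. Each of these spaces determines $(\tS,g_z)$ up to isometry. By Lemma \ref{lem:solitons}, both families contain uncountably many isometry classes.
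\end{proof}

\begin{remark}\label{rem:closed}
In Case G, the plane $X_2$ is isometric to $X_1$, and translations of $b$ are given by unipotent matrices. The totally geodesic embedding $(\varphi,\Psi)\mapsto\varphi\oplus\varphi\oplus\Psi\oplus\Psi\in\PP_8$ therefore gives a Ricci flow with the behaviour of Theorem \ref{thm:A} on an $\RR^8$-bundle with unimodular monodromy. If $\alpha$ is replaced by a nearby rational class, this monodromy preserves a lattice, which can be scaled to be as fine as we like. Solutions depend continuously on $\alpha$ on finite time intervals. So there are Ricci flows on closed $10$-manifolds that circle a given closed geodesic of $Y$ arbitrarily many times, and while doing so satisfy $|\Rm|\le C/s$ and $\diam\le C\sqrt s$ with a fixed constant $C$.
\end{remark}

\end{document}
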